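\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
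\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Deformed $W$-algebras at roots of unity and coset vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we study the deformed $W$-algebra $\W_{q,t}(\gl_r)$ as $q$ and $t$ tend to a primitive $N$-th root of unity. We define the limit as a vertex algebra by using covariant $\phi$-coordinated quasi modules. For all $r\ge 1$ and $N\ge 2$ and a generic direction of approach, we prove that the limit is the commutant of the diagonal affine $\gl_r$ in the tensor product of an affine vertex algebra with $rN$ pairs of free fermions. This establishes a conjecture of Belavin, Bershtein and Tarnopolsky. As an application, we show that rectangular Uglov polynomials are singular vectors for the coset algebras with $r=2$.
\end{abstract}

\section{Introduction}

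The deformed $W$-algebra $\W_{q,t}(\ssl_r)$ was introduced in \cite{skao} for $r=2$ and in \cite{ff}, \cite{akos} in general. As $q$ and $t$ tend to $1$, it degenerates to the principal $W$-algebra (see \cite{fr}). A different degeneration, in which $q$ and $t$ tend to the same primitive $N$-th root of unity $\zeta$, was proposed by Belavin, Bershtein and Tarnopolsky \cite{bbt}. They conjectured that in this limit the level $r$ representations of the quantum toroidal $\gl_1$, that is, $\W_{q,t}(\ssl_r)$ extended by one free boson, give the coset algebra
$$\widehat{\gl}(n)_r/\widehat{\gl}(n-N)_r,$$
where $n$ depends on the direction of approach. This is the algebra attached to $U(r)$-instantons on $\C^2/\Z_N$ by the AGT correspondence (see \cite{bf}, \cite{nt}, \cite{bbflt}). For non-integral $n$ it is read through level-rank duality as
\begin{equation}\label{ecoset}
\A_\kappa(r,N)={\rm Com}\left(V^{\kappa+N}(\gl_r),\,V^{\kappa}(\gl_r)\otimes F\right),\qquad \kappa=n-N,
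\end{equation}
where $F$ is the vertex superalgebra of $rN$ pairs of free fermions.

In this paper, we prove this conjecture for all $r\ge 1$ and $N\ge 2$. Specifically, let
$$q=\zeta e^{\hbar},\qquad t=\zeta e^{\beta\hbar},$$
with $\beta$ transcendental. We show (Theorem \ref{tmain}) that the limit at $\hbar=0$ of the algebra of fields generated by the deformed current $T(x)$ is the vertex algebra $\A_\kappa(r,N)$ with
$$\kappa=\frac{N}{\beta-1}-r.$$
We do not treat algebraic values of $\beta$, nor the geometric side of the AGT correspondence.

We now describe the problem and the method in more detail. The first difficulty is to say what the limit is. Setting $\hbar=0$ in $T(x)$ gives only a current of affine $\ssl_N$ of level $r$, which does not depend on $\beta$. The remaining fields have to be obtained from products of currents by dividing by powers of $\hbar$. These products are singular on several shifted diagonals $x_1=\zeta^ix_2$, so the usual operator product expansion does not apply.

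The tool for this situation is Li's theory of $G$-covariant $\phi$-coordinated quasi modules \cite{li1}, \cite{li2}. The idea in \cite{li2} is to regard the shifts of one current as different fields. Their products in the exponential coordinate then form a vertex algebra on which the group of shifts acts, and a commutator formula recovers the singularities on all the diagonals. In this way Li associated a Clifford vertex superalgebra to the deformed Virasoro algebra with $q=-1$. We apply the same idea to the $N$ fields $T(\zeta^ix)$. They turn out to be the vertex operators of explicit power series $\bT_i\in F[[\hbar]]$, and the conjecture becomes a statement about the subalgebra generated by these series.

This subalgebra is determined by two estimates, both made by comparison with $\beta=1$. Screening operators bound it from above by a space no larger than the algebra of $GL_r$-invariants of $F$. At $\beta=1$ the series $\bT_i$ are fermion bilinears which produce all these invariants, and this gives the opposite bound. It remains to identify the kernel of the screening operators with (\ref{ecoset}), which we do by semi-infinite cohomology.

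To our knowledge, the conjecture had been verified only in special cases. The cases $N=2$, $r=1,2$ were studied in \cite{bbt}, and the case $r=1$ with any $N$ by Spodyneiko \cite{sp}. Itoyama, Oota and Yoshioka \cite{ioy} found parafermions in the limit of the screening currents; our operators $Q_c$ are of this kind. The passage from a root of unity to a cyclic quiver also occurs in the work of Uglov \cite{ug} and of Bershtein and Tsymbaliuk \cite{bt}, and covariant modules are used for quantum affine algebras at roots of unity in \cite{kong}. In Section 4 we adapt the method by which Arakawa, Creutzig and Linshaw \cite{acl} treated level one cosets, together with Genra's derivation of screening operators from the BRST differential \cite{ge}. The comparison of a coset with an algebra of invariants follows \cite{cl}.

The paper is arranged as follows. In Section 2 we collect some results on free fermions and screening operators. In Section 3 we recall covariant $\phi$-coordinated quasi modules and apply them to the fermionic Fock space. In Section 4 we realize $\A_\kappa(r,N)$ as a kernel of screening operators. In Section 5 we determine the limit of the deformed $W$-algebra.

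\section{Some results on free fermions}

In this section, we fix notation and establish the free field facts needed later. For lattice vertex algebras, the boson-fermion correspondence and Wick's theorem we refer to \cite{kac}.

Throughout the paper, $r\ge 1$ and $N\ge 2$ are integers, $\zeta$ is a primitive $N$-th root of unity, $b\in\C^\times$, and $\beta=b^2$. The indices $a,c$ run over $1,\dots,r$ and the indices $i,j$ over $\Z_N$. In a vertex superalgebra we write $Y(u,z)=\sum u_nz^{-n-1}$ and $\D u=u_{-2}\one$.

Let $F$ be the vertex superalgebra freely generated by odd vectors $\psi^a_i,\psi^{*a}_i$ of weight $1/2$, whose only nonzero singular products are
$$(\psi^a_i)_0\psi^{*a}_i=(\psi^{*a}_i)_0\psi^a_i=\one.$$
Let $\sigma$ be the automorphism of $F$ which replaces $i$ by $i+1$. Under the $0$-th product, the vectors $E^{ac}_{ij}=(\psi^a_i)_{-1}\psi^{*c}_j$ behave as the matrix units of $\gl_{rN}$. For $X\in\gl_r$ set
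$$X^F=\sum_{a,c,i}X_{ac}E^{ac}_{ii}.$$
These vectors generate an affine $\gl_r$ of level $N$, and their zero modes integrate to an action of $GL_r$. We denote the invariants by $F^{GL}$.

\begin{lem}[cf.\ \cite{fkrw}]\label{lfft}
The vertex algebra $F^{GL}$ is generated by the vectors
$$E^{(l)}_{ij}=\sum_a(\psi^a_i)_{-1}\D^l\psi^{*a}_j\qquad(l\ge 0).$$
\end{lem}

\begin{proof}
As a $GL_r$-module, $F$ is the exterior algebra on the derivatives of the generators. By the first fundamental theorem of invariant theory, the invariants are spanned by exterior products of the pairings $\sum_a\D^l\psi^a_i\wedge\D^m\psi^{*a}_j$. These pairings are linear combinations of derivatives of the $E^{(n)}_{ij}$. An iterated $(-1)$-st product of pairings equals their exterior product modulo invariants of lower exterior degree. The lemma follows by induction.
\end{proof}

Set $h^a_i=E^{aa}_{ii}$ and $J^a=\sum_ih^a_i$. Let $\h$ be the span of the $h^a_i$, with the bilinear form $(\cdot,\cdot)$ for which they are orthonormal. We write $h(n)$ for the modes of $h\in\h$. Then $F$ is the vertex superalgebra of the lattice $\bigoplus\Z h^a_i$. For a root $\mu=h^a_i-h^c_j$ we normalize $e^\mu$ to be $E^{ac}_{ij}$.

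Let $V\subset F$ be the joint kernel of the $J^a(0)$. We have
$$V=V_L\otimes M_J(0),$$
where $L\cong A_{N-1}^{\oplus r}$ is the sublattice orthogonal to all $J^a$, and $M_J(0)$ is the Heisenberg vertex algebra generated by the $J^a$. In particular, $V$ is simple, and it contains $F^{GL}$.

For $1\le c<r$, let $\alpha_c$ be the $c$-th simple root of $\gl_r$. The subspace of $F$ of $\gl_r$-weight $\alpha_c$ is the tensor product of a $V_L$-module with the Fock module $M_J(\alpha_c)$. Let $M_c$ be the $V$-module obtained on replacing $M_J(\alpha_c)$ by $M_J(b\alpha_c)$. We identify its underlying graded space with that subspace of $F$. Set
$$\theta=1+\frac{b-1}{N}\sum_j\sigma^j.$$
On $\h$, the operator $\theta$ multiplies each $J^a$ by $b$ and fixes $L$. For $\mu=h^c_i-h^{c+1}_j$, the vector $e^\mu$ has $\h$-weight $\theta\mu$ in $M_c$, and we then denote it by $e^{\theta\mu}$.

By skew symmetry, $V\oplus M_c$ is a vertex algebra in which $M_c$ is an ideal of square zero. For $w\in M_c$, the operator $Y(w,z):V\to M_c((z))$ is given by the usual formula for lattice vertex operators. Its zero mode $w_0$ is a derivation, so its kernel is a vertex subalgebra of $V$.

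\begin{de}
For $1\le c<r$, set
$$Q_c=\sum_j\left(e^{\theta(h^c_j-h^{c+1}_j)}\right)_0:\ V\to M_c.$$
Let $K_b\subset V$ be the joint kernel of the $Q_c$.
\end{de}

\begin{lem}\label{lupper}
The space $K_b$ is a graded vertex subalgebra of $V$. If $b$ is transcendental, then $\dim (K_b)_n\le\dim F^{GL}_n$ for all $n$.
\end{lem}

\begin{proof}
Each $Q_c$ preserves the grading, and its matrix entries in the basis of fermion monomials lie in $\Q[b]$. Thus the rank of $\bigoplus_cQ_c$ on $V_n$ at a transcendental $b$ is at least its rank at $b=1$. For $b=1$, the $Q_c$ are the simple root vectors of $\gl_r$ acting on the zero weight space of $F$. Hence $K_1=F^{GL}$.
\end{proof}

Next, we introduce a ring which records both the cyclic shift and small translations. Set
$$R=\left(\C[\sigma]/(\sigma^N-1)\right)[[y]],$$
with the involution $\bar\sigma=\sigma^{-1}$, $\bar y=-y$. For $n\in\Z$, let $\ev_n:R\to\C[[\hbar]]$ be the homomorphism with $\sigma\mapsto\zeta^n$ and $y\mapsto n\hbar$. Note that $\ev_n(\bar f)=\ev_{-n}(f)$.

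The space $\h[[y]]$ is a free $R$-module with basis $\epsilon_a=h^a_0$. For $v\in\h[[y]]$ we write
$$v=\sum_av^a\epsilon_a=\sum_{m\ge 0}y^mv_{[m]}\qquad(v^a\in R,\ v_{[m]}\in\h),$$
and we define a hermitian form by $\langle u,v\rangle=\sum_au^a\overline{v^a}$. The coefficient of $\sigma^0$ in $\langle u,v\rangle$ is
\begin{equation}\label{egamma}
\gamma_{u,v}(y)=\sum_{m,n\ge 0}(u_{[m]},v_{[n]})\,y^m(-y)^n.
\end{equation}
Suppose that $v_{[0]}$ is a root in $L$, or is of the form $\theta(h^c_i-h^{c+1}_j)$. Then we set
\begin{equation}
E(v)=\exp\Big(\sum_{m\ge 1}(m-1)!\,\hbar^mv_{[m]}(-m)\Big)e^{v_{[0]}},
\end{equation}
which lies in $V[[\hbar]]$ or in $M_c[[\hbar]]$, respectively. Here and below, products are extended $\C[[\hbar]]$-bilinearly.

\begin{lem}\label{lwick}
Let $E(u)\in M_c[[\hbar]]$ and $E(v)\in V[[\hbar]]$, with $u_{[0]}=\theta\mu$ and $v_{[0]}=\nu$. Let $w\in\C$. If $\gamma_{u,v}$ is $0$ or $e^{wy}$, then $E(u)_0E(v)=0$. If $\gamma_{u,v}=-e^{-wy}$, then
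$$E(u)_0E(v)=\pm E(e^{wy}u+v),$$
where the sign is the one for which $(e^\mu)_0e^\nu=\pm e^{\mu+\nu}$ in $F$.
\end{lem}

\begin{proof}
For $h\in\h$, put
$$\varphi^-_h(z)=\sum_{n>0}\frac{h(-n)}{n}z^n,\qquad
\varphi^+_h(z)=h(0)\log z-\sum_{n>0}\frac{h(n)}{n}z^{-n}.$$
Then $Y(E(u),z)$ is the product of the lattice shift with the two exponentials
$$\exp\Big(\sum_m(\hbar\partial_z)^m\varphi^\mp_{u_{[m]}}(z)\Big),$$
taken in normal order. The operator $\varphi^+_h(z)$ acts on $E(v)$ as the scalar $\sum_n(h,v_{[n]})(-\hbar\partial_z)^n\log z$. By (\ref{egamma}), we get
$$Y(E(u),z)E(v)=\exp\big(\gamma_{u,v}(\hbar\partial_z)\log z\big)X(z),$$
where $X(z)\in M_c[[z,\hbar]]$. In the first two cases the scalar factor is $1$ or $z+w\hbar$, so there is no residue. In the last case it is $(z-w\hbar)^{-1}$, expanded in powers of $\hbar$, and the residue is $X(w\hbar)$. By Taylor's formula, $X(w\hbar)=\pm E(e^{wy}u+v)$. The sign comes from the lattice cocycle, which does not depend on $b$ or $\hbar$.
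\end{proof}

\section{Covariant $\phi$-coordinated quasi modules}

In this section, we recall the notions from \cite{li1} and \cite{li2} in the form that we need, and we compute the vertex operators of the vectors $E(v)$ on a covariant module.

Let $W$ be a vector space, and set $\E(W)=\Hom(W,W((x)))$. A pair $A(x),A'(x)\in\E(W)$ is {\em quasi compatible} if
$$f(x_1/x_2)A(x_1)A'(x_2)\in\Hom(W,W((x_1,x_2)))$$
for some nonzero polynomial $f$. In this case, products $A(x)^e_nA'(x)\in\E(W)$ are defined by
\begin{equation}\label{eproduct}
\sum_{n\in\Z}A(x)^e_nA'(x)\,z^{-n-1}=f(e^z)^{-1}\big(f(x_1/x)A(x_1)A'(x)\big)\big|_{x_1=xe^z}.
\end{equation}

The following is Definition 4.18 of \cite{li2} for the group $\Z_N$ and the character $\sigma\mapsto\zeta$, restated with the help of \cite[Proposition 4.11]{li2}.

\begin{de}
Let $U$ be a vertex superalgebra with an automorphism $\sigma$ of order $N$. A {\em covariant $\phi$-coordinated quasi $U$-module} is a space $W$ with a linear map $Y_W(\cdot,x):U\to\E(W)$ such that $Y_W(\one,x)=1$, any two fields in the image are quasi compatible by means of a polynomial $f$ whose zeros are powers of $\zeta$, and
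$$Y_W(u_nv,x)=Y_W(u,x)^e_nY_W(v,x),\qquad Y_W(\sigma u,x)=Y_W(u,\zeta x).$$
\end{de}

We shall use Li's commutator formula.

\begin{thm}[{\cite[Theorem 4.19]{li2}}]\label{tcomm}
Let $U$ be a vertex algebra and let $W$ be a covariant $\phi$-coordinated quasi $U$-module. For $u,v\in U$,
$$[Y_W(u,x_1),Y_W(v,x)]=\Res_z\sum_jY_W\big(Y(\sigma^ju,z)v,x\big)\,e^{zx\partial_x}\delta\Big(\frac{\zeta^jx}{x_1}\Big),$$
where $\delta(x)=\sum_{n\in\Z}x^n$.
\end{thm}

Let $P$ be the Fock space of $r$ pairs of fermionic fields $\Psi^a(x)=\sum\Psi^a_nx^{-n}$ and $\Psi^{*a}(x)=\sum\Psi^{*a}_nx^{-n}$, whose only nonzero anticommutators are
$$\{\Psi^a(x_1),\Psi^{*a}(x_2)\}=\delta(x_2/x_1).$$
Its vacuum is annihilated by $\Psi^a_n$ for $n>0$ and by $\Psi^{*a}_n$ for $n\ge 0$.

\begin{prop}
The space $P$ is a covariant $\phi$-coordinated quasi $F$-module with
$$Y_P(\psi^a_i,x)=\Psi^a(\zeta^ix),\qquad Y_P(\psi^{*a}_i,x)=\Psi^{*a}(\zeta^ix).$$
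\end{prop}

\begin{proof}
We follow the proof of \cite[Theorem 5.7]{li2}. Any two of these fields anticommute after multiplication by $(x_1/x_2)^N-1$. By \cite[Theorem 4.10]{li2} and \cite[Proposition 5.3]{li1}, they generate a vertex superalgebra under the products (\ref{eproduct}), with $P$ as a $\phi$-coordinated quasi module. The anticommutator of $\Psi^a(\zeta^ix_1)$ and $\Psi^{*a}(\zeta^jx_2)$ is $\delta(\zeta^{j-i}x_2/x_1)$. Therefore \cite[Lemma 4.13]{li2} gives
$$\Psi^a(\zeta^ix)^e_n\Psi^{*a}(\zeta^jx)=\delta_{n,0}\delta_{i,j}\qquad(n\ge 0),$$
and likewise in the opposite order, while all other singular products vanish. These are the defining relations of $F$. Covariance holds on the generators, and hence on $F$ by \cite[Lemma 4.21]{li2}.
\end{proof}

Write $Y_P(h^a_0,x)=\sum_nH^a_nx^{-n}$. Up to a constant, this is the normally ordered product of $\Psi^a(x)$ and $\Psi^{*a}(x)$, so
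$$[H^a_m,H^c_n]=m\,\delta_{a,c}\delta_{m+n,0}.$$
Fix integers $m_1,\dots,m_r$, and let $W\subset P$ be the subspace of charge $(m_1,\dots,m_r)$. It is an irreducible Fock module for the $H^a_n$ with $n\ne 0$. It is stable under $V$, and we denote the action of $V$ by $Y_W$. As $V$ is simple, $Y_W$ is injective.

\begin{prop}\label{pexp}
Let $v\in\h[[y]]$ with $v_{[0]}=h^a_0-h^a_1$. Then
\begin{equation}\label{eexp}
Y_W(E(v),x)=C\,:\!\exp\Big(-\sum_{n\ne 0}\sum_c\frac{\ev_{-n}(v^c)}{n}H^c_nx^{-n}\Big)\!:
\end{equation}
for some $C\in\C[[\hbar]]$ with constant term $\zeta^{1-m_a}/(1-\zeta)$.
\end{prop}

\begin{proof}
For $h\in\h$ and $m\ge 0$ we have $h(m)E(v)=m!\,\hbar^m(h,v_{[m]})E(v)$. Apply Theorem \ref{tcomm} with $u=h^c_0$ to each coefficient of $E(v)$, and extract the coefficient of $x_1^{-n}$. This gives
\begin{align*}
[H^c_n,Y_W(E(v),x)]&=\sum_{j,m}\zeta^{jn}(n\hbar)^m(h^c_j,v_{[m]})\,x^nY_W(E(v),x)\\
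&=\ev_n(v^c)\,x^nY_W(E(v),x).
\end{align*}
For $n\ne 0$, the exponential in (\ref{eexp}) satisfies the same relations. These relations determine an operator on $W$ from its matrix coefficient between lowest weight vectors. Thus (\ref{eexp}) holds with $C$ equal to this coefficient.

The grading of $P$ implements the rescaling of $x$ on the fermions, hence on all their products (\ref{eproduct}). It follows that $C$ does not depend on $x$. Finally, the lowest matrix coefficient of $\Psi^a(x_1)\Psi^{*a}(x_2)$ on $W$ is $(x_1/x_2)^{m_a}x_2/(x_1-x_2)$. Setting $x_2=\zeta x_1$ gives the constant term of $C$.
\end{proof}

We now adapt these notions to series in $\hbar$. Let $W_\hbar$ be a $\C[[\hbar]]$-module isomorphic to $W[[\hbar]]$. A {\em field} on $W_\hbar$ is a series of $\C[[\hbar]]$-linear operators which lies in $\E(W_\hbar/\hbar^nW_\hbar)$ for every $n$. Two fields are quasi compatible if they are so modulo every $\hbar^n$. Their products are then defined by (\ref{eproduct}) modulo every $\hbar^n$.

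\begin{de}\label{dfull}
A $\C[[\hbar]]$-module of pairwise quasi compatible fields on $W_\hbar$ is {\em full} if it contains $1$, is closed under all products and under $\hbar$-adic limits, and contains a field $A(x)$ whenever it contains $\hbar A(x)$. Full subalgebras of $V[[\hbar]]$ are defined by the same conditions.
\end{de}

An intersection of full sets is full. Since $Y_W$ is injective on $V$, it extends to a product-preserving bijection from $V[[\hbar]]$ onto a full set of fields on $W[[\hbar]]$.

\section{The coset algebra and screening operators}

In this section, we identify $K_b$ with the coset algebra. We assume that $b$ is transcendental, and we set
\begin{equation}
k=\frac{N}{\beta-1},\qquad\kappa=k-r.
\end{equation}
Note that $k+N=k\beta$.

Let $V^\kappa$ be the universal affine vertex algebra of $\gl_r$ for the form $\kappa\tr(XY)+\tr X\tr Y$. The second summand only normalizes the central boson.

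\begin{de}
The {\em coset algebra} is the vertex algebra
$$\A=\A_\kappa(r,N)=\{v\in V^\kappa\otimes F\mid (X+X^F)_nv=0\ \text{ for }X\in\gl_r,\ n\ge 0\}.$$
The automorphism $\sigma$ acts on it through $F$.
\end{de}

\begin{lem}[cf.\ \cite{cl}]\label{lcoset}
We have $\dim\A_n=\dim F^{GL}_n$ for all $n$, and $\A$ has no nonzero proper graded ideal.
\end{lem}

\begin{proof}
Let $F^+$ be the even part of $F$. Then $\A$ lies in $U=V^\kappa\otimes F^+$. The diagonal affine algebra acts on $U$ at an irrational level, and its central boson has nonzero level. Hence $U$ is a direct sum of irreducible Weyl modules (see \cite{kl}).

The character of a Weyl module is the character of its top times the character of $V^\kappa$. Dividing the character of $U$ by that of $V^\kappa$, we see that the tops together have the graded $\gl_r$-character of $F^+$. As $\A$ is the sum of the trivial tops, the first assertion follows.

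The decomposition also gives $U=\A+U'$, where $U'$ is spanned by the vectors $(X+X^F)_nu$ with $n\le 0$ and $u\in U$. The simple vertex operator algebra $U$ has a nondegenerate invariant bilinear form, for which $U'$ is orthogonal to $\A$. Thus the form is nondegenerate on $\A$. A proper graded ideal of $\A$ is orthogonal to $\one$, because $\A_0=\C\one$. Since $L(1)$ preserves $\A$, invariance shows that the ideal is orthogonal to all of $\A$. Hence it is zero.
\end{proof}

Let $\pi$ be the Heisenberg vertex algebra on generators $B^1,\dots,B^r$ with $(B^a)_1B^c=k\delta_{a,c}\one$. For $1\le c<r$, let $\pi_c$ be its Fock module generated by $v_c=e^{-(B^c-B^{c+1})/k}$, so that
\begin{equation}\label{edv}
k\D v_c+(B^c-B^{c+1})_{-1}v_c=0.
\end{equation}
Let $e_\alpha$ and $f_\alpha$ be the matrix units of $\gl_r$ of weights $\alpha>0$ and $-\alpha$. Set
$$S_c=(v_c\otimes e^F_{\alpha_c})_0:\ \pi\otimes F\to\pi_c\otimes F.$$

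\begin{lem}\label{lrescale}
The vectors of $\pi\otimes F$ which commute with all $B^a+J^a$ and are annihilated by all $S_c$ form a graded vertex algebra isomorphic to $K_b$, compatibly with $\sigma$.
\end{lem}

\begin{proof}
The vectors $\tilde J^a=(kJ^a-NB^a)/(kb)$ span the orthogonal complement of the $B^a+J^a$ in the span of the $B^a$ and $J^a$. They are mutually orthogonal, of square length $(k^2N+N^2k)/(k^2\beta)=N$. So the commutant of the $B^a+J^a$ is $V_L\otimes M_{\tilde J}(0)$, and $\tilde J^a\mapsto J^a$ identifies it with $V$.

Write $h^c_j-h^{c+1}_j=\mu_j+(J^c-J^{c+1})/N$, with $\mu_j$ orthogonal to all $J^a$. The $j$-th summand of $v_c\otimes e^F_{\alpha_c}$ is the exponential of
$$\mu_j+\frac{J^c-J^{c+1}}{N}-\frac{B^c-B^{c+1}}{k}=\mu_j+\frac{b}{N}(\tilde J^c-\tilde J^{c+1}).$$
This corresponds to $\theta(h^c_j-h^{c+1}_j)$. Hence $S_c$ corresponds to $Q_c$.
\end{proof}

\begin{prop}\label{pmiura}
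There is a homomorphism of graded vertex algebras $\A\to K_b$ which commutes with $\sigma$.
\end{prop}

\begin{proof}
Let $\mathfrak n$ and $\mathfrak b$ be the strictly upper triangular and the lower triangular matrices. Let $\Lambda$ be the ghost system of $\mathfrak n$, with odd generators $\xi_\alpha$ of weight $1$ and degree $-1$, and $\xi^\alpha$ of weight $0$ and degree $1$. Let $d_0$ be the differential of the semi-infinite complex $V^\kappa\otimes\Lambda$ of $\mathfrak n$, taken without a character. For $X\in\gl_r$, let $\hat X$ be the sum of $X$ and its ghost current. We use the following standard facts (see \cite[\S15.2]{fbz} and \cite{kw}).
\begin{itemize}
\item[(a)] The $\hat X$ with $X\in\mathfrak b$ and the $\xi^\alpha$ generate the universal affine vertex superalgebra of $\mathfrak b\ltimes\bigoplus\C\xi^\alpha$, with the form $k\tr(XY)$ on $\mathfrak b$. The vector $\xi^\alpha$ has weight $-\alpha$ for the diagonal matrices.
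\item[(b)] We have $d_0\xi_\alpha=\hat e_\alpha$, and $d_0\xi^\alpha$ is quadratic in the ghosts $\xi^{\alpha'}$.
\item[(c)] For $X\in\mathfrak b$, the vector $d_0\hat X$ is a linear combination of the $\hat Y_{-1}\xi^\alpha$ with $Y\in\mathfrak b$ and the $\D\xi^\alpha$. For a simple root $\alpha$,
$$d_0\hat f_\alpha=\widehat{[e_\alpha,f_\alpha]}_{-1}\xi^\alpha+k\D\xi^\alpha.$$
\end{itemize}

Consider the semi-infinite complex $C=V^\kappa\otimes F\otimes\Lambda$ of the diagonal action. Its differential is $d=d_0+\sum_\alpha(e^F_\alpha\otimes\xi^\alpha)_0$. Thus $d\xi_\alpha=\hat e_\alpha+e^F_\alpha$, the vector $d\hat X-d_0\hat X$ is a linear combination of the $e^F_{\alpha'}\otimes\xi^\alpha$, and
\begin{equation}\label{edm}
dm=\sum_\alpha\sum_{n\ge 0}\xi^\alpha_{-n-1}(e^F_\alpha)_nm\qquad(m\in F).
\end{equation}
For a diagonal matrix $H$, the vector $\hat H+H^F$ is closed. Every vector of $\A$ is closed as well, so we have a homomorphism $\A\to H^0(C)$.

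Let $C_-$ be the tensor product of the subalgebra in (a) with $F$. By the formulas above, it is a subcomplex. The negative modes of the $\xi_\alpha$ and the $d\xi_\alpha$ span an acyclic differential graded Lie superalgebra $\mathfrak c$. The action map $U(\mathfrak c)\otimes C_-\to C$ is a map of complexes. It is bijective by the PBW theorem, as one sees on filtering $C$ by the number of modes of $V^\kappa$. Since $U(\mathfrak c)$ has cohomology $\C$, we get $H(C)=H(C_-)$.

The complex $C_-$ has no negative degrees, so $H^0(C_-)$ is the subalgebra of closed vectors of degree zero. We obtain a homomorphism of graded vertex algebras
$$\iota:\A\to\ker d\cap C^0_-.$$
The nonnegative modes of $\hat H+H^F$ annihilate $\A$. They therefore annihilate $\iota(\A)$, first in cohomology and then in $C^0_-$.

Next, form the vertex superalgebra $(\pi\oplus\bigoplus_c\pi_c)\otimes F$, where the $\pi_c$ are odd and multiply to zero. It has the odd derivation $S=\sum_cS_c$. By (a), there is a homomorphism $\varpi$ from $C_-$ to this algebra which is the identity on $F$ and satisfies
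$$\hat H\mapsto\sum_aH_{aa}B^a,\qquad\hat f_\alpha\mapsto 0,\qquad\xi^{\alpha_c}\mapsto v_c,\qquad\xi^\alpha\mapsto 0\ \ (\alpha\text{ not simple}).$$
Indeed, $v_c$ has weight $-\alpha_c$, and the bracket of $\hat f_{\alpha'}$ with $\xi^\alpha$ is a multiple of $\xi^{\alpha+\alpha'}$.

We claim that $\varpi d=S\varpi$ on $C^0_-$. It suffices to check this on generators. On $F$ it follows from (\ref{edm}). On $\hat H+H^F$ both sides vanish, because $v_c\otimes e^F_{\alpha_c}$ commutes with the $B^a+J^a$.

It remains to show that $\varpi(d\hat f_\alpha)=0$. Only the terms containing a simple ghost $\xi^{\alpha_c}$ can contribute, and every term has weight $-\alpha$. This excludes the terms $e^F_{\alpha'}\otimes\xi^{\alpha_c}$. If $\alpha$ is not simple, each remaining term is of the form $(\hat f_{\alpha'})_{-1}\xi^{\alpha_c}$ and maps to zero. If $\alpha$ is simple, the image is zero by (c) and (\ref{edv}). The claim is proved.

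Consequently, $\varpi\iota$ maps $\A$ into the algebra of Lemma \ref{lrescale}. Each step commutes with $\sigma$.
\end{proof}

\begin{thm}\label{tcoset}
For transcendental $b$, the vertex algebras $\A_\kappa(r,N)$ and $K_b$ are isomorphic, compatibly with $\sigma$.
\end{thm}

\begin{proof}
The homomorphism of Proposition \ref{pmiura} is injective by Lemma \ref{lcoset}. It is then surjective, since $\dim(K_b)_n\le\dim F^{GL}_n=\dim\A_n$ by Lemmas \ref{lupper} and \ref{lcoset}.
\end{proof}

\section{The deformed $W$-algebra at a root of unity}

In this section, we determine the limit of the deformed $W$-algebra. Set
$$q=\zeta e^\hbar,\qquad t=\zeta e^{\beta\hbar},\qquad p=q/t,$$
and define
$$g_{aa}(p)=\frac{1+p^{-1}}{2},\qquad g_{ac}(p)={\rm sgn}(a-c)\,\frac{1-p^{-1}}{2}\quad(a\ne c).$$

\begin{de}\label{dW}
Let $\lambda^a_n$ $(n\ne 0)$ be bosons with
\begin{equation}\label{ebosons}
[\lambda^a_m,\lambda^c_n]=-\frac1m(1-q^m)(1-t^{-m})\,g_{ca}(p^m)\,\delta_{m+n,0}.
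\end{equation}
Let $W_\hbar$ be their Fock module, taken as the $\hbar$-adic completion of the polynomial ring in the variables $\lambda^a_{-n}/(1-q^n)$, $n>0$. For $u_1,\dots,u_r\in\C[[\hbar]]$, the generating current of $\W_{q,t}(\gl_r)$ on $W_\hbar$ is
$$T(x)=\sum_au_a\Lambda_a(x),\qquad\Lambda_a(x)=\ :\!\exp\Big(\sum_{n\ne 0}\lambda^a_nx^{-n}\Big)\!:.$$
\end{de}

\begin{rem}\label{rconv}
Up to the order of the indices, the matrix $(g_{ac})$ differs from the one used for $\W_{q,t}(\ssl_r)$ in \cite{ff} and \cite{akos} by a matrix with all entries equal. Thus $T(x)$ is the first current of $\W_{q,t}(\ssl_r)$ multiplied by an exponential of one independent boson. On a level $r$ Fock module, the quantum toroidal $\gl_1$ acts through the same current and one independent boson \cite{fhssy}. We have normalized the exponential so that $T(x)$ is local to every order in $\hbar$.
\end{rem}

We first lift $T(x)$ to $V[[\hbar]]$. In the ring $R$, set
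$$\bq=\sigma e^y,\qquad\bt=\sigma e^{\beta y},\qquad\bp=\bq\bt^{-1},\qquad\rho=\frac{1-\bt^{-1}}{1-\bq^{-1}}.$$
To define $\rho$, we identify $R$ with a product of $N$ copies of $\C[[y]]$ by $\sigma\mapsto\zeta^j$. The constant term of $\rho$ is $\beta$ for $j=0$ and is $1$ otherwise. Hence $\rho\equiv\theta^2\pmod y$.

We have $\bar\rho=\bp^{-1}\rho$ and $\overline{g_{ac}(\bp)}=\bp\,g_{ca}(\bp)$. Therefore the matrix $\Gamma=(\theta^{-2}\rho\,g_{ac}(\bp))$ is hermitian, and it is congruent to the identity modulo $y$. Its square root $\Gamma^{1/2}$, defined by the binomial series, has the same two properties. Set
$$w_a=\theta\sum_c(\Gamma^{1/2})_{ac}\,\epsilon_c,\qquad l_a=(1-\bq)w_a,\qquad s_c=w_c-w_{c+1}.$$
Then $\langle w_a,w_c\rangle=\rho\,g_{ac}(\bp)$ and $w_a\equiv\theta\epsilon_a\pmod y$. It follows that
\begin{equation}\label{egram}
\langle l_a,l_c\rangle=(1-\bq)(1-\bt^{-1})g_{ac}(\bp),
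\end{equation}
$$(l_a)_{[0]}=h^a_0-h^a_1,\qquad(s_c)_{[0]}=\theta(h^c_0-h^{c+1}_0).$$
Define
\begin{equation}
\bT_i=\sum_aE(\sigma^il_a)\in V[[\hbar]],\qquad Q^\hbar_c=\sum_jE(\sigma^js_c)_0.
\end{equation}
Thus $\bT_i=\sigma^i\bT_0$ and $Q^\hbar_c\equiv Q_c\pmod\hbar$. Let $\mathbf W$ be the smallest full subalgebra of $V[[\hbar]]$ containing all $\bT_i$.

\begin{prop}\label{plift}
Assume that $u_a^N\equiv 1\pmod\hbar$ for all $a$. Then there are a charge sector $W\subset P$, an identification $W_\hbar=W[[\hbar]]$, and an automorphism $\tau$ of $V[[\hbar]]$ commuting with $\sigma$, such that
$$Y_W(\tau\bT_i,x)=(1-\zeta)^{-1}T(\zeta^ix)\qquad\text{for all }i.$$
\end{prop}

\begin{proof}
Choose the charges $m_a$ so that $u_a\equiv\zeta^{1-m_a}\pmod\hbar$. On $W[[\hbar]]$ define
$$\lambda^a_n=-\frac1n\sum_c\ev_{-n}(l_a^c)H^c_n.$$
Then $[\lambda^a_n,\lambda^c_{-n}]=-\frac1n\ev_n\langle l_c,l_a\rangle$, which is (\ref{ebosons}) by (\ref{egram}). For $n>0$ we have
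$$\frac{\lambda^a_{-n}}{1-q^n}=\frac1n\sum_c\ev_n(w_a^c)H^c_{-n},$$
and the matrix $(\ev_n(w^c_a))$ is invertible over $\C[[\hbar]]$. This identifies $W_\hbar$ with $W[[\hbar]]$. By Proposition \ref{pexp},
$$Y_W(E(l_a),x)=(1-\zeta)^{-1}C_a\Lambda_a(x)\qquad\text{with }C_a\equiv u_a\pmod\hbar.$$

For $\nu_1,\dots,\nu_r\in\C[[\hbar]]$, let $\tau$ be the automorphism of $V[[\hbar]]$ which fixes $V_L$ and sends $J^a$ to $J^a+\nu_a\one$. It commutes with $\sigma$. It replaces $J^a(-1)$ by $J^a(-1)+\nu_a$ and does not change the other creation operators. At $\sigma=1$ we have $l_a=-by\,\epsilon_a+O(y^2)$, so $((l_a)_{[1]},J^c)=-b\,\delta_{a,c}$. Hence
$$\tau E(l_a)=e^{-\hbar b\nu_a/N}E(l_a).$$
Choose $\nu_a$ so that this factor is $u_a/C_a$. This proves the formula for $i=0$, and covariance gives the other cases.
\end{proof}

\begin{lem}\label{lscreen}
We have $Q^\hbar_c\bT_i=0$ for all $c$ and $i$.
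\end{lem}

\begin{proof}
As $Q^\hbar_c$ commutes with $\sigma$, we may take $i=0$. We have
$$\langle s_c,l_a\rangle=(1-\bt^{-1})\big(g_{ca}(\bp)-g_{c+1,a}(\bp)\big).$$
This is zero unless $a$ is $c$ or $c+1$, and
\begin{align*}
\langle\sigma^js_c,l_c\rangle&=\sigma^je^{(\beta-1)y}-\sigma^{j-1}e^{-y},\\
\langle\sigma^js_c,l_{c+1}\rangle&=\sigma^{j-1}e^{-\beta y}-\sigma^j.
\end{align*}
Since $N\ge 2$, Lemma \ref{lwick} applies to each term. Only $j=1$ contributes for $a=c$, and only $j=0$ contributes for $a=c+1$. The signs are given by
$$(E^{c,c+1}_{11})_0E^{cc}_{01}=-E^{c,c+1}_{01},\qquad(E^{c,c+1}_{00})_0E^{c+1,c+1}_{01}=E^{c,c+1}_{01}.$$
We obtain
$$Q^\hbar_c\bT_0=-E(\bq s_c+l_c)+E(s_c+l_{c+1}).$$
This vanishes because $l_c-l_{c+1}=(1-\bq)s_c$.
\end{proof}

For the opposite inclusion we use the grading. Call a series $\sum_m\hbar^mv^{(m)}\in V((\hbar))$ {\em homogeneous of weight $n$} if $v^{(m)}\in V_{n+m}$ for all $m$. Products of homogeneous series are homogeneous, and each $\bT_i$ has weight $1$. By a {\em monomial} we mean an iterated product of $\one$ and the $\bT_i$, with any bracketing.

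Setting $\hbar=1$ in a homogeneous series gives an element of $\prod_nV_n$. Let $U_b\subset\prod_nV_n$ be the span of the elements obtained in this way from the monomials. Let $\gr_nU_b\subset V_n$ consist of the $n$-th components of those elements of $U_b$ whose lower components vanish.

Equivalently, $\gr_nU_b$ consists of the constant terms of the homogeneous series of weight $n$ which lie in $V[[\hbar]]$ and in the $\C[\hbar^{\pm1}]$-span of the monomials. Therefore $\gr U_b=\bigoplus_n\gr_nU_b$ is a vertex subalgebra of $V$, and it is contained in the reduction of $\mathbf W$ modulo $\hbar$.

\begin{lem}\label{llower}
For $b=1$, we have $F^{GL}\subset\gr U_1$.
\end{lem}

\begin{proof}
For $m\ge 1$, consider the homogeneous series of weight $1$
$$T_i(m)=\sum_a(\psi^a_i)_{-1}e^{m\hbar\D}\psi^{*a}_{i+m}=\sum_{l\ge 0}\frac{(m\hbar)^l}{l!}E^{(l)}_{i,i+m}.$$
For $b=1$ we have $l_a=\epsilon_a-\sigma e^y\epsilon_a$, so $\bT_i=T_i(1)$. Put $j=i+m$. Then
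$$Y(\bT_j,z)=\sum_a:\!\psi^a_j(z)\psi^{*a}_{j+1}(z+\hbar)\!:.$$
By Wick's theorem, $Y(\bT_j,z)T_i(m)$ has a simple pole at $z=m\hbar$, and its only other possible singularity is a simple pole at $z=-\hbar$. We find
$$\Res_z(z+\hbar)Y(\bT_j,z)T_i(m)=-(m+1)\hbar\,T_i(m+1)+r\,\delta_{j+1,i}\one.$$
By induction, every $T_i(m)$ lies in the $\C[\hbar^{\pm1}]$-span of the monomials.

Now fix $i$, $j$ and $l$, and take $l+1$ distinct positive integers $m\equiv j-i\pmod N$. By the Vandermonde determinant, some linear combination of the corresponding $T_i(m)$ equals $\hbar^lE^{(l)}_{ij}+O(\hbar^{l+1})$. Hence $E^{(l)}_{ij}\in\gr U_1$, and Lemma \ref{lfft} completes the proof.
\end{proof}

\begin{prop}\label{pkernel}
Let $b$ be transcendental. Then the reduction of $\mathbf W$ modulo $\hbar$ is $K_b$, and $\mathbf W$ is the joint kernel of the $Q^\hbar_c$ in $V[[\hbar]]$.
\end{prop}

\begin{proof}
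The joint kernel $\mathbf K$ of the $Q^\hbar_c$ is a full subalgebra. By Lemma \ref{lscreen}, it contains $\mathbf W$. Denoting reduction modulo $\hbar$ by a bar, we have
\begin{equation}\label{echain}
\gr U_b\subset\overline{\mathbf W}\subset\overline{\mathbf K}\subset K_b.
\end{equation}

The projection of $U_b$ to $V_0\oplus\dots\oplus V_n$ has dimension $\sum_{m\le n}\dim\gr_mU_b$. In the basis of fermion monomials, the components of each of our monomials are Laurent polynomials in $b$ over $\Q(\zeta)$. A minor which is nonzero at $b=1$ is therefore nonzero at every transcendental $b$. Together with Lemmas \ref{llower} and \ref{lupper}, this gives
$$\sum_{m\le n}\dim\gr_mU_b\ \ge\ \sum_{m\le n}\dim\gr_mU_1\ \ge\ \sum_{m\le n}\dim F^{GL}_m\ \ge\ \sum_{m\le n}\dim(K_b)_m.$$
Hence all the inclusions in (\ref{echain}) are equalities.

Finally, let $v\in\mathbf K$. Since $\overline{\mathbf K}=\overline{\mathbf W}$, we can write $v=v'+\hbar v''$ with $v'\in\mathbf W$, and then $v''\in\mathbf K$. Repeating this and passing to the limit, we get $v\in\mathbf W$.
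\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{tmain}
Let $r\ge 1$ and $N\ge 2$, let $\beta$ be transcendental, and assume that $u_a^N\equiv 1\pmod\hbar$ for all $a$. Then there is a smallest full set $\W_\hbar$ of fields on $W_\hbar$ containing $T(\zeta^ix)$ for all $i$. Its reduction $\W_0\subset\E(W_\hbar/\hbar W_\hbar)$ is a vertex algebra under the products (\ref{eproduct}), and
$$\W_0\cong\A_\kappa(r,N),\qquad\kappa=\frac{N}{\beta-1}-r.$$
Under this isomorphism, $\sigma$ corresponds to $x\mapsto\zeta x$. In particular, $W_\hbar/\hbar W_\hbar$ is a covariant $\phi$-coordinated quasi $\A_\kappa(r,N)$-module.
\end{thm}

\begin{proof}
Take $W$ and $\tau$ as in Proposition \ref{plift}. The map $Y_W\circ\tau$ is a product-preserving bijection from $V[[\hbar]]$ onto a full set of fields. It sends $\bT_i$ to a nonzero constant multiple of $T(\zeta^ix)$. Hence $\W_\hbar$ exists and is the image of $\mathbf W$.

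Modulo $\hbar$, the map $Y_W\circ\tau$ is still injective, and it makes $W$ a covariant $\phi$-coordinated quasi $V$-module. It therefore identifies $\W_0$ with $\overline{\mathbf W}$. The latter equals $K_b$ by Proposition \ref{pkernel}, and $K_b\cong\A_\kappa(r,N)$ by Theorem \ref{tcoset}.
\end{proof}

\begin{rem}
Adjoining the independent boson of Remark \ref{rconv} as a generator does not enlarge $\W_\hbar$. Indeed, the $l_a$ have a common projection $v$ to the orthogonal complement of the $s_c$. Up to sign and an additive constant, the current of the independent boson is the field of the vector $\sum_mm!\,\hbar^mv_{[m]}(-m-1)\one$. The nonnegative modes of this vector annihilate every $E(\sigma^js_c)$. By skew symmetry it lies in the kernel of the $Q^\hbar_c$, which is $\mathbf W$.
\end{rem}

\begin{rem}
The algebra $\A_\kappa(r,N)$ contains the affine $\gl_N$ of level $r$ and the diagonal coset $\widehat{\ssl}(r)_\kappa\times\widehat{\ssl}(r)_N/\widehat{\ssl}(r)_{\kappa+N}$. With our value of $\kappa$, the central charge of this diagonal coset is
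$$\frac{N(r^2-1)}{N+r}-\frac{r(r^2-1)}{N}\cdot\frac{(\beta-1)^2}{\beta},$$
in agreement with the prediction of \cite{nt}.
\end{rem}

Submodules also pass to the limit. Denote by $W_\hbar(n)$ the subspace of degree $n$.

\begin{coro}\label{csub}
Keep the assumptions of Theorem \ref{tmain}. Let $M(n)\subset W_\hbar(n)[\hbar^{-1}]$ be $\C((\hbar))$-subspaces whose direct sum is stable under the coefficients of $T(x)$. Then the reductions of the $M(n)\cap W_\hbar$ modulo $\hbar$ form an $\A_\kappa(r,N)$-submodule with the same graded dimension.
\end{coro}

\begin{proof}
Each $M(n)\cap W_\hbar$ is a direct summand of $W_\hbar(n)$, which gives the statement about dimensions. Let $M'$ be the $\hbar$-adic closure of their sum. By (\ref{eproduct}), the fields of $\W_\hbar$ which preserve $M'$ are closed under products. They are closed under division by $\hbar$, since $W_\hbar/M'$ is torsion free. Thus they form a full set containing the $T(\zeta^ix)$, and this set is $\W_\hbar$.
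\end{proof}

\begin{rem}
Let $r=2$. It was proved in \cite{skao} that each rectangular Macdonald polynomial is a singular vector in a Fock module of the deformed Virasoro algebra with a suitable ratio $u_1/u_2\in q^{\Z}t^{\Z}$. Here the $n$-th power sum is a unit multiple of $(\lambda^1_{-n}-\lambda^2_{-n})/(1-q^n)$. At $\hbar=0$ this polynomial becomes the corresponding $\gl_N$-Jack polynomial of Uglov \cite{ug}.

Apply Corollary \ref{csub} to the submodule generated by the singular vector under the deformed Virasoro algebra and the independent boson. We conclude that, for every $N\ge 2$, each rectangular Uglov polynomial is annihilated by all degree-lowering modes of $\A_\kappa(2,N)$ in the corresponding module. For $N=2$, this should be compared with the results on the super Virasoro algebra in \cite{bbt}, \cite{ya} and \cite{bv}.
\end{rem}

\end{document}
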